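\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\Cov}{\mathbf{Cov}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\numberwithin{equation}{section}

\begin{document}

\title[Real zeros of elliptic polynomials with general coefficients]{Universal fluctuations of the number of real zeros of elliptic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an elliptic polynomial of degree $n$ whose random coefficients are i.i.d.\ with zero mean and unit variance, and let $N_n(a,b)$ count its zeros in an interval that may move with $n$. With no further assumption on the coefficients, we prove that every cumulant of $N_n(a,b)$ has the same first-order asymptotics as in the Gaussian case, as soon as the Gaussian mean $\ell$ tends to infinity. We also prove a central limit theorem whose error in Kolmogorov distance is of exact order $\ell^{-1/2}$. This answers a question of N.~Nguyen on the variance and settles the elliptic case of a conjecture of Aguirre and H.~Nguyen, under weaker hypotheses than those proposed. Asymptotics of central moments and a strong law of large numbers follow. The method also applies to the Weyl series and to Weyl polynomials.
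\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
Throughout, $\omega$ is a real random variable with $\E[\omega]=0$ and $\E[\omega^2]=1$, and $\omega_0,\omega_1,\dots$ are independent copies of $\omega$. The elliptic polynomial of degree $n$ is
\[
P_n(x)=\sum_{j=0}^n\omega_j\sqrt{\binom nj}\,x^j .
\]
For $-\infty\le a<b\le\infty$, we write $N_n(a,b)$ for the number of its zeros in $(a,b)$. Zeros are counted with multiplicity, and the count is $0$ for a function that vanishes identically. Put
\[
\ell=\ell_n(a,b)=\frac{\sqrt n}{\pi}(\arctan b-\arctan a),
\]
so that $\ell=\sqrt n$ for the whole line. We use $s_k[X]$ for the $k$th cumulant of $X$ and $\mu_k[X]$ for its $k$th central moment.

The Gaussian case is well understood. There $\E[N_n(a,b)]=\ell$ (Edelman and Kostlan \cite{EK}). The leading term of the variance is due to Bleher and Di \cite{BD}, the central limit theorem (CLT) to Dalmao \cite{D}, and moment asymptotics to Ancona and Letendre \cite{AL}; see also Gass \cite{G}. N.~Nguyen obtained a full expansion of the variance, together with the following result, in which $a$ and $b$ may depend on $n$ in any way.

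\begin{theorem}[{\cite[\S1.2]{N}}]\label{T:gauss}
There are constants $\beta_1=1$, $\beta_2=0.5717\ldots$, $\beta_3,\dots$ such that, if $\omega$ is Gaussian, then $s_k[N_n(a,b)]=\beta_k\ell+O(1)$ for each $k\ge1$.
\end{theorem}

Since this holds along every sequence of intervals, the error term is uniform in $n,a,b$.

For other laws of $\omega$, the relation $\E[N_n(\R)]\sim\sqrt n$ was proved by Bleher and Di \cite{BD1} under smoothness conditions, by Tao and Vu \cite{TV} under a $(2+\varepsilon)$-moment condition (see also O.~Nguyen and Vu \cite{NV}), and by Flasche and Kabluchko \cite{FK} in general. These results do not determine the fluctuations, and for trigonometric polynomials the variance is in fact not universal \cite{BCP}. It is asked in \cite[\S1.2]{N} whether $\Var[N_n(\R)]\sim\beta_2\sqrt n$ when $\E[|\omega|^{2+\varepsilon}]<\infty$, and more broadly whether the results of that paper extend beyond Gaussian coefficients.

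Non-Gaussian CLTs were long confined to polynomials of Kac type (Maslova \cite{M}, O.~Nguyen and Vu \cite{NV1}). The work closest to ours is recent and concerns Weyl polynomials with subgaussian coefficients. Aguirre, H.~Nguyen, and Wang \cite{ANW2} proved that the variance is universal on positive bulk intervals. Aguirre and H.~Nguyen \cite{AN} then proved the CLT on the positive half-line and, for symmetric $\omega$, on $\R$. They conjecture the CLT for all the classical ensembles with subgaussian coefficients, including the elliptic one, and suggest that $2+\varepsilon$ moments may suffice \cite[Conjecture 1.2]{AN}. We show that for the elliptic and Weyl ensembles two moments suffice.

\subsection{Real zeros of elliptic polynomials with general coefficients}
Our first result extends the main term of Theorem \ref{T:gauss} to every law of $\omega$.

\begin{theorem}[Universality of cumulants]\label{T:cum}
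Fix $k\ge1$.
\begin{enumerate}
\item As $\ell\to\infty$, uniformly in $n$, $a$, and $b$,
\[
s_k[N_n(a,b)]=\beta_k\ell+o(\ell).
\]
In particular, $\Var[N_n(\R)]=(\beta_2+o(1))\sqrt n$.
\item If $\E[|\omega|^p]<\infty$ for some $p>2$, and $0<\gamma<\frac{p-2}{2p+2}$, then for $\ell\ge1$,
\[
s_k[N_n(a,b)]=\beta_k\ell+O(\ell^{1-\gamma}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The law of $\omega$ may be discrete or asymmetric and may have an atom at $0$. The interval may contain the origin, and $\ell$ may grow arbitrarily slowly. We do not recover the Gaussian error $O(1)$, and we do not claim that the exponent in (2) is sharp. In the Weyl model, the second term of the mean already depends on the law of $\omega$ \cite{ANW2}.
\end{remark}

Let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Central limit theorem with the optimal rate]\label{T:BE}
There are constants $c,C,\ell_0>0$, depending only on the law of $\omega$, such that whenever $\ell\ge\ell_0$,
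\[
\frac{c}{\sqrt\ell}\le\sup_{z\in\R}\left|\Prob\left(\frac{N_n(a,b)-\E[N_n(a,b)]}{\sqrt{\Var[N_n(a,b)]}}\le z\right)-\Phi(z)\right|\le\frac{C}{\sqrt\ell}.
\]
In particular, $N_n(\R)$ satisfies the CLT with an error of exact order $n^{-1/4}$.
\end{theorem}

\begin{remark}
No third moment of $\omega$ is needed. To our knowledge, the rate is new even for Gaussian coefficients. The nearest result is the bound $O(\ell^{-1/2}\log\ell)$ of Wang, Lu, and Liu \cite{WLL} for Gaussian Weyl polynomials.
\end{remark}

\begin{corollary}[Central moments and strong law of large numbers]\label{C:mom}
For fixed $k\ge1$, as $\ell\to\infty$,
\[
\frac{\mu_{2k}[N_n(a,b)]}{\ell^k}\to\frac{(2k)!}{2^kk!}\beta_2^k,\qquad
\frac{\mu_{2k+1}[N_n(a,b)]}{\ell^k}\to\frac{(2k+1)!}{3\cdot2^{k}(k-1)!}\beta_2^{k-1}\beta_3 .
\]
If $\sum_n\ell_n(a_n,b_n)^{-k}<\infty$ for some $k$, then $N_n(a_n,b_n)/\ell_n(a_n,b_n)\to1$ almost surely. In particular, $N_n(\R)/\sqrt n\to1$ almost surely.
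\end{corollary}

\begin{remark}
The Gaussian case is in \cite{AL,N}. Under stronger assumptions on $\omega$, a strong law on bulk intervals follows from the concentration estimates of \cite{ANW1}.
\end{remark}

\subsection{Real zeros of the Weyl series and Weyl polynomials}
Let $W(x)=\sum_{j\ge0}\omega_jx^j/\sqrt{j!}$, let $W_n$ be its partial sum over $j\le n$, and let $N_W$ and $N_{W_n}$ be their counts of real zeros.

\begin{theorem}[Weyl ensembles]\label{T:weyl}\;
\begin{enumerate}
\item Theorems \ref{T:cum} and \ref{T:BE} hold for $N_W(a,b)$ on bounded intervals, with $\ell=(b-a)/\pi$.
\item They also hold for $N_{W_n}(a,b)$, with the same $\ell$, if $|a|,|b|\le\sqrt n-\log^4n$.
\item One has $\Var[N_{W_n}(\R)]=(2\beta_2/\pi+o(1))\sqrt n$, and $N_{W_n}(\R)$ satisfies the CLT.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (3) is due to Do and Vu \cite{DV} for Gaussian $\omega$. It removes both the symmetry and the subgaussian hypothesis from the whole-line theorem of \cite{AN}. Part (2) gives the rate $\ell^{-1/2}$ predicted in \cite{WLL}, on a slightly shorter range: the distance to $\pm\sqrt n$ required there is of order $\sqrt{\log n}$.
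\end{remark}

\subsection{Organization of the paper and notational conventions}
Section \ref{S2} contains the main new estimate, Proposition \ref{P:stab}. It says that the number of zeros in a window of unit size is determined by the coefficients within distance $R$ of the window, except with probability $O(e^{-cR^{1/3}})$. The bound is uniform in $n$ and in the position of the window, which is why no logarithm is lost later.

Localizing the coefficients and following the zeros along a homotopy is also the strategy of \cite{AN}; see \cite{M,NSV} for earlier forms of localization. In \cite{AN}, nearly double zeros are excluded by a two-dimensional small ball estimate. We instead condition on a partial sum, show that it leaves only a few possible positions for such zeros, and use a one-dimensional estimate for the remaining terms. This is a quantitative relative of the argument by which Michelen and Yakir \cite{MY} exclude double zeros of random Taylor series.

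Section \ref{S3} couples $P_n$ with a Gaussian polynomial and proves Theorem \ref{T:cum}. Sections \ref{S4}, \ref{S5}, and \ref{S6} prove Theorem \ref{T:BE}, Corollary \ref{C:mom}, and Theorem \ref{T:weyl}.

The constants $c,C>0$ may change from line to line. They depend only on the law of $\omega$ and on fixed parameters such as the order of a moment, never on $n,a,b$. In the same way, $\psi(R)$ stands for a function $Ce^{-cR^{1/3}}$ whose constants may change at each occurrence. We write $\|X\|_q=(\E[|X|^q])^{1/q}$, and $Z_F(I)$ for the number of zeros of $F$ in $I$.

\section{Stability of local zero counts}\label{S2}

\subsection{The normalized basis}
Let $L=\pi\sqrt n/2$ and
\[
x(t)=\tan\frac t{\sqrt n},\qquad \nu(t)=n\sin^2\frac t{\sqrt n},\qquad \sigma(t)=\frac{\sqrt n}2\sin\frac{2t}{\sqrt n},
\]
so that $\nu'=2\sigma$ and $x'/x=1/\sigma$. For $0\le j\le n$, define $t_j\in[0,L]$ by $\nu(t_j)=j$, and set
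\[
b_j(t)=\sqrt{\binom nj}\sin^j\frac t{\sqrt n}\cos^{n-j}\frac t{\sqrt n},\qquad w_j(t)=\frac{b_j(t)}{b_j(t_j)}.
\]
Since $\sum_j\omega_jb_j(t)=\cos^n(t/\sqrt n)P_n(x(t))$, the variable $N_n(a,b)$ counts the zeros of this sum in a subinterval of $(-L,L)$ of length $\pi\ell$. We have the symmetries
\begin{equation}\label{e:sym}
b_j(-t)=(-1)^jb_j(t),\qquad b_j(L-t)=b_{n-j}(t),\qquad t_{n-j}=L-t_j .
\end{equation}
Call a sequence $(\xi_j)$ \emph{admissible} if its terms are independent and each has the law of $\omega$ or of $-\omega$. In this section $f=\sum_j\xi_jb_j$, and $(\xi_j)$ is admissible unless stated otherwise.

\begin{lemma}\label{L:basis}\;
\begin{enumerate}
\item On $[0,L]$, the function $\sigma$ is concave and $1$-Lipschitz, $\frac2\pi\min(t,L-t)\le\sigma(t)\le t$, and $(2t/\pi)^2\le\nu(t)\le t^2$. Moreover, $t_{j+1}-t_j<2$ and
\begin{equation}\label{e:quasi}
\sigma(t)\ge t/5,\qquad\sigma(s)\le2\sigma(t)\qquad(0\le s\le t\le3L/4).
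\end{equation}
\item For $0<t<L$ and $u=|t-t_j|$,
\begin{equation}\label{e:w}
\frac{w_j'(t)}{w_j(t)}=\frac{j-\nu(t)}{\sigma(t)},\qquad u\le\frac{|w_j'(t)|}{w_j(t)}\le2u+\frac{u^2}{\sigma(t)},\qquad w_j(t)\le e^{-u^2/2}.
\end{equation}
\item For $z\in\mathbb C$, both $|w_j(z)|^2$ and $\sum_j|b_j(z)|^2$ are at most $e^{2(\operatorname{Im}z)^2}$. For every $t\in\R$ and every set $S$ of indices,
\begin{equation}\label{e:sup}
\E\Big[\sup_{|z-t|\le6}\Big|\sum_{j\in S}\xi_jb_j(z)\Big|^2\Big]\le C.
\end{equation}
\item For $t\in[0,L]$, the sequence $j\mapsto b_j(t)$ is unimodal. For $t=t_d$ its maximum is at $j=d$, and $b_d(t_d)^2\le C/(1+\sigma(t_d))$. If $\sigma(t_d)\ge2$, then $b_j(t_d)^2\ge c/\sigma(t_d)$ for $d\le j\le d+\sigma(t_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gap bound in (1) follows from $1=2\int_{t_j}^{t_{j+1}}\sigma\ge(t_{j+1}-t_j)^2/\pi$. The rest of (1) consists of elementary properties of the sine.

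Differentiation gives the identity in (2), and also
\[
(\log w_j)''(t)=-\frac{j}{n\sin^2(t/\sqrt n)}-\frac{n-j}{n\cos^2(t/\sqrt n)}\le-1 .
\]
As $\log w_j$ and its derivative vanish at $t_j$, we get the lower bound on $|w_j'|/w_j$ and the bound on $w_j$. The remaining inequality holds because $|j-\nu(t)|=2|\int_t^{t_j}\sigma|\le2u\sigma(t)+u^2$.

For (3), note that
\[
\big(|\sin(z/\sqrt n)|^2+|\cos(z/\sqrt n)|^2\big)^n=\cosh^n(2\operatorname{Im}z/\sqrt n)\le e^{2(\operatorname{Im}z)^2}.
\]
The left side equals $\sum_j|b_j(z)|^2$. It is at least $|w_j(z)|^2$ by the AM--GM inequality with weights $j/n$ and $1-j/n$. The sub-mean value inequality on discs of radius $1$ now gives \eqref{e:sup}.

Finally, $(b_j(t)^2)_j$ is the binomial distribution with mean $\nu(t)$ and variance $\sigma(t)^2$. It is unimodal, and Stirling's formula gives $b_d(t_d)^2\asymp1/(1+\sigma(t_d))$. For $t=t_d$ its mode is $d$, and the ratio of the terms with indices $d+k+1$ and $d+k$ is
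\[
\frac{1-k/(n-d)}{1+(k+1)/d}\ge1-\frac{k+1}{\sigma(t_d)^2}.
\]
Multiplying at most $\sigma(t_d)$ such ratios proves (4).
\end{proof}

The next lemma bounds a whole tail of $f$ by a single function $w_d$.

\begin{lemma}\label{L:tail}
Let the $\xi_j$ be any independent centered variables of variance at most $1$, and let $g=\sum_{j\ge d}\xi_jb_j$. For every $A>0$, with probability at least $1-A^{-2}$,
\[
|g(t)|\le Aw_d(t)\quad\text{and}\quad|g'(t)|\le3A|w_d'(t)|\qquad\text{for all }0\le t\le t_d-1 .
\]
The same holds for $g=\sum_{j\le d}\xi_jb_j$ on the range $t_d+1\le t<L$.
\end{lemma}

\begin{proof}
Consider the first sum. The case $d=n$ is Chebyshev's inequality. For $d<n$, put $y=y(t)=x(t)/x(t_d)\in[0,1)$. Then
\begin{equation}\label{e:H}
g(t)=w_d(t)H(y),\qquad H(y)=\sum_{k\ge0}\xi_{d+k}b_{d+k}(t_d)y^k=(1-y)\sum_{k\ge0}S_ky^k,
\end{equation}
where $S_k=\sum_{j=d}^{d+k}\xi_jb_j(t_d)$ and terms with index above $n$ are zero. By Kolmogorov's inequality, $\sup_k|S_k|\le A$ with probability at least $1-A^{-2}$. In that case $|H(y)|\le A$ and $|H'(y)|\le2A/(1-y)$. Since $y$ is convex and $y(t_d)=1$, we have $1-y(t)\ge|y'(t)|\,|t_d-t|\ge|y'(t)|$. Hence $|g'|\le A|w_d'|+2Aw_d\le3A|w_d'|$, by \eqref{e:w}. For the second sum, the case $d=0$ is immediate, and otherwise the same proof works with the convex function $y=x(t_d)/x(t)$.
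\end{proof}

\subsection{Small ball estimates and local moments}
We begin with a block version of the lacunary argument used in \cite{TV}.

\begin{lemma}\label{L:lac}
Let $(a_j)$ be square summable real numbers, let $S_1,\dots,S_q$ be disjoint finite sets of indices, and put $v_i=(\sum_{j\in S_i}a_j^2)^{1/2}$. If $0<v_{i+1}\le v_i/2$ for all $i<q$, then
\[
\sup_{z\in\R}\Prob\Big(\Big|\sum_ja_j\xi_j-z\Big|\le cv_q\Big)\le Ce^{-cq}.
\]
\end{lemma}

\begin{proof}
Let $U_i=\sum_{j\in S_i}a_j\xi_j$ and let $U_i'$ be independent copies. The difference $U_i-U_i'$ is a sum of independent symmetric variables. The inequalities of Jensen and Khintchine give $\E[|U_i-U_i'|]\ge cv_i$, while $\E[|U_i-U_i'|^2]=2v_i^2$. By the Paley--Zygmund and Chebyshev inequalities, there is $\kappa\in(0,1)$, depending only on the law of $\omega$, such that
\[
\Prob(\kappa v_i\le|U_i-U_i'|\le v_i/\kappa)\ge\kappa .
\]
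Call $i$ good if this event occurs and $i$ is a multiple of $h$, where $h$ is a fixed integer with $2^{-h}\le\kappa^2/4$.

The law of $\sum_ja_j\xi_j$ is unchanged if each $U_i$ is replaced by one of $U_i,U_i'$, chosen by an independent fair coin. Condition on everything except the coins at good indices. Two outcomes of these coins that first differ at $i$ give sums at distance at least
\[
\kappa v_i-\frac{v_i}\kappa\sum_{l\ge1}(\kappa^2/4)^l\ge\frac23\kappa v_q .
\]
So at most one outcome lies within $\kappa v_q/4$ of $z$. The probability of coming this close is therefore at most $\E[2^{-\#\{\text{good }i\}}]\le(1-\kappa/2)^{\lfloor q/h\rfloor}$.
\end{proof}

Lemma \ref{L:tail} says that a tail is at most of order $w_d(t)$. We now show that it is spread out on an only slightly smaller scale. It will be essential that the exponent below is $1+O(1/u)$.

\begin{lemma}\label{L:small}
Let $0<t<t_d\le3L/4$, $u=t_d-t$, and $g=\sum_{j\ge d}\xi_jb_j$. Then
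\begin{equation}\label{e:small}
\sup_{z\in\R}\Prob\big(|g(t)-z|\le w_d(t)^{1+12/u}\big)\le Ce^{-cu}.
\end{equation}
Consequently, for $1\le t\le L/2+1$ and $1\le K\le n$,
\begin{equation}\label{e:small2}
\Prob(|f(t)|\le e^{-K})\le\psi(K).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u$ is large. With $y$ as in \eqref{e:H}, put
\[
\bar\sigma=\sigma(t_d),\qquad\lambda=-\log y=\int_t^{t_d}\frac{ds}{\sigma(s)},\qquad T=\lambda\bar\sigma .
\]
By \eqref{e:quasi}, $\bar\sigma\ge u/5$ and $T\ge u/2$. By Lemma \ref{L:basis}(4), the numbers $a_k=b_{d+k}(t_d)y^k$ satisfy $a_{k+1}\le e^{-\lambda}a_k$, and $a_k\ge c\bar\sigma^{-1/2}e^{-T}$ for $0\le k\le\bar\sigma$. This range of $k$ contains $q=\lfloor u/7\rfloor$ consecutive groups of $\lceil1/\lambda\rceil$ indices, because
\[
\frac{\bar\sigma}{\lceil1/\lambda\rceil}\ge\Big(\frac1{\bar\sigma}+\frac1T\Big)^{-1}\ge\frac u7 .
\]
The norms $v_i$ of these groups satisfy $v_{i+1}\le v_i/e$ and $v_q\ge cT^{-1/2}e^{-T}$. Since $T$ is large, Lemma \ref{L:lac} and \eqref{e:H} yield
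\[
\sup_z\Prob\big(|g(t)-z|\le w_d(t)e^{-2T}\big)\le Ce^{-cu}.
\]

It remains to bound $T$. Let $s_0=t+u/2\ge t_d/2$. By concavity, $\sigma\ge\bar\sigma/2$ on $[s_0,t_d]$. Hence $d-\nu(s)=2\int_s^{t_d}\sigma\ge u\bar\sigma/2$ for $t\le s\le s_0$. By \eqref{e:quasi}, $\int_{s_0}^{t_d}\sigma^{-1}\le2\int_t^{s_0}\sigma^{-1}$, so $\int_t^{s_0}\sigma^{-1}\ge\lambda/3$. Therefore
\[
-\log w_d(t)=\int_t^{t_d}\frac{d-\nu(s)}{\sigma(s)}\,ds\ge\frac{uT}6 .
\]
Thus $e^{-2T}\ge w_d(t)^{12/u}$, and \eqref{e:small} follows.

For \eqref{e:small2}, we may assume that $K$, and hence $n$, is large. Choose $d$ with $u=t_d-t\in[\frac13K^{1/3}-2,\frac13K^{1/3}]$. Then $t_d\le3L/4$ and $\sigma\ge1/5$ on $[t,t_d]$, so \eqref{e:w} gives $w_d(t)\ge e^{-7u^3}$. Hence $w_d(t)^{1+12/u}\ge e^{-14u^3}\ge e^{-K}$. Apply \eqref{e:small} conditionally on $(\xi_j)_{j<d}$.
\end{proof}

We also need a standard estimate of Jensen--Remez type.

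\begin{lemma}\label{L:remez}
Let $K\ge1$ be an integer and $m\in\R$. Let $F$ be an entire function with $|F(z)|\le e^{2K}$ for $|z-m|\le5$ and $\max_{[m,m+1]}|F|\ge e^{-2K}$. Then $F$ has fewer than $4K$ zeros in $[m,m+1]$, and every closed interval $J\subset[m,m+1]$ satisfies
\[
|J|\le9\,\big(\max_J|F|\big)^{1/(4K)}.
\]
\end{lemma}

\begin{proof}
Take $m=0$ and $q=4K$. Let $Q$ be the polynomial of degree less than $q$ that interpolates $F$ at nodes $z_1,\dots,z_q\in[0,1]$, repetitions allowed. For $t\in[0,1]$, Hermite's formula gives
\[
|F(t)-Q(t)|=\bigg|\frac1{2\pi}\oint_{|z|=5}\frac{F(z)}{z-t}\prod_{i=1}^q\frac{t-z_i}{z-z_i}\,dz\bigg|\le\frac54e^{2K}4^{-q}\le\frac12e^{-2K}.
\]
So $\max_{[0,1]}|Q|\ge\frac12e^{-q/2}$. If $F$ had $q$ zeros, taking them as nodes would give $Q=0$, which is impossible. Now let $|J|>0$ and take equally spaced nodes in $J$, with spacing $h=|J|/(q-1)$. By Lagrange's formula,
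\[
\tfrac12e^{-q/2}\le\max_J|F|\sum_{i=0}^{q-1}\frac{h^{1-q}}{i!\,(q-1-i)!}\le\max_J|F|\Big(\frac{2e}{|J|}\Big)^{q-1}.
\]
Hence $\max_J|F|\ge(|J|/(2e^{3/2}))^q\ge(|J|/9)^q$.
\end{proof}

A \emph{cell} is an interval $I\subset(-L,L)$ of length at most $1$. Its \emph{position} $\tau(I)$ is the absolute value of its midpoint. Every cell is a disjoint union of boundedly many intervals, each of which is mapped by the symmetries \eqref{e:sym} into $[m,m+1]$ for some integer $0\le m\le L/2$. These symmetries preserve admissibility. In the next two proofs we may therefore assume that
\begin{equation}\label{e:red}
I\subset[m,m+1],\qquad m\in\mathbb Z,\quad0\le m\le L/2 .
\end{equation}

\begin{lemma}\label{L:mom}
For every $q\ge1$ and every cell $I$, one has $\|Z_f(I)\|_q\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:remez}, \eqref{e:sup}, and \eqref{e:small2} at $t=m+1$, we have $\Prob(Z_f(I)\ge4K)\le\psi(K)$ for all integers $1\le K\le n$. Also $Z_f(I)\le n$.
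\end{proof}

\subsection{The stability estimate}
We use the following consequence of the implicit function theorem and compactness. Let $F_\theta(t)$, $0\le\theta\le1$, be a jointly smooth family of real functions on a compact interval. If no $F_\theta$ has a multiple zero or a zero at an endpoint, then all the $F_\theta$ have the same number of zeros.

\begin{proposition}[Stability]\label{P:stab}
Let $I$ be a cell and $R\ge0$. Let $(\xi_j)$ be admissible. On the same probability space, let $(\tilde\xi_j)$ be a sequence of independent centered variables of variance at most $1$, with $\tilde\xi_j=\xi_j$ whenever $|t_j-\tau(I)|\le R$. Then $\tilde f=\sum_j\tilde\xi_jb_j$ satisfies
\[
\Prob\big(Z_f(I)\ne Z_{\tilde f}(I)\big)\le\psi(R).
\]
\end{proposition}

\begin{proof}
If $R\ge L$, then $\tilde f=f$. Otherwise we may assume that $R$ is large. After replacing $R$ by $R/8$, we may also assume that $R\le L/8$, that \eqref{e:red} holds, and that $\tilde\xi_j=\xi_j$ whenever $|t_j-m|\le R$. Put
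\[
r=R/10,\qquad K=\lfloor r/100\rfloor,\qquad A=e^K,
\]
and choose $d$ with $r\le t_d-m\le r+2$. Write
\[
w=w_d,\qquad\eta=w^{1/r},\qquad f_0=\sum_{j<d}\xi_jb_j,\qquad F_\theta=f+\theta(\tilde f-f)\quad(0\le\theta\le1).
\]
The functions $w$ and $\eta$ increase on $[m,m+1]$. We show in four steps that, with high probability, $Z_{F_\theta}(I)$ does not depend on $\theta$.

\begin{step}Compare the weights.\end{step}
Let $t\in[m,m+1]$, $t>0$, and $\rho=\min(t,1)$. We claim that $\eta(t)\le(\rho/e)^{r/3}$. For $t\ge1$, this follows from $w(t)\le e^{-(r-1)^2/2}$. On $(0,1]$ we have $w'(s)/w(s)\ge(d-1)/s$, and $d-1\ge(2r/\pi)^2-1\ge r^2/3$. So for $t<1$ we get $w(t)\le w(1)t^{r^2/3}$, which proves the claim. By \eqref{e:quasi} and \eqref{e:w}, $w'(t)/w(t)\le7(r+2)^2/\rho$. Since $r$ is large, we conclude that at all such $t$,
\begin{equation}\label{e:eta}
\eta\le e^{-r/3},\qquad30A\le\eta^{-1},\qquad w\le w'\le w\eta^{-1}.
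\end{equation}

Let $d_+$ be the least index with $t_{d_+}>m+R$. Let $d_-$ be the greatest index with $t_{d_-}<m-R$, if there is one. We claim that
\begin{equation}\label{e:far}
w_{d_\pm}\le w^3\quad\text{and}\quad|w'_{d_\pm}|\le w'\qquad\text{on }[m,m+1].
\end{equation}
We have $t_{d_+}\le3L/4$ and $t_{d_+}-t_d\ge4(t_d-m)$. So \eqref{e:quasi} gives, for $m\le s\le t_d$,
\[
d_+-d=2\int_{t_d}^{t_{d_+}}\sigma\ge4\int_m^{t_d}\sigma\ge2(d-\nu(s)).
\]
Thus $d_+-\nu(s)\ge3(d-\nu(s))$, and integrating the identity in \eqref{e:w} gives $w_{d_+}\le w^3$. Next, $d-\nu(t)\ge\max(\sigma(t),1)$, by \eqref{e:w} and because $t<t_{d-1}$. Also $d_+-\nu(t)\le2(R+2)\sigma(t)+(R+2)^2$. Hence $w_{d_+}'/w_{d_+}\le2R^2w'/w$, and so $w_{d_+}'\le2R^2w^2w'\le w'$.

If $d_-$ exists, then $m>R$, so $\sigma\ge2r$ on $[m,t_d]$. There \eqref{e:w} gives $w'(s)/w(s)\le3(t_d-s)$, whence $w(t)\ge e^{-2r^2}$. As $R\le t-t_{d_-}\le R+3$, we get $w_{d_-}\le e^{-50r^2}\le w^3$ and $|w_{d_-}'|\le CRw^3\le w'$. This proves \eqref{e:far}.

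\begin{step}Discard the exceptional events.\end{step}
Apply Lemma \ref{L:tail} to $f-f_0$, and to the parts of $f$ and of $\tilde f$ with $j\ge d_+$ and with $j\le d_-$. By \eqref{e:far}, there is an event $\mathcal E_1$ of probability at least $1-5A^{-2}$ on which, for all $\theta$ and throughout $[m,m+1]$,
\begin{equation}\label{e:pert}
|F_\theta-f_0|\le5Aw,\qquad|F_\theta'-f_0'|\le15Aw',\qquad|F_\theta-f|\le4Aw^3\le w^2 .
\end{equation}
Let $\mathcal E_0$ be the event that
\[
\sup_{|z-m|\le6}|f_0(z)|\le e^K\quad\text{and}\quad|f_0(m+1)|\ge e^{-K}.
\]
It depends only on $(\xi_j)_{j<d}$. By \eqref{e:eta},
\begin{equation}\label{e:tiny}
5Aw\le15Aw'\le e^{-K}/4\qquad\text{on }[m,m+1].
\end{equation}
So on $\mathcal E_1$, the inequality $|f_0(m+1)|<e^{-K}$ forces $|f(m+1)|\le e^{1-K}$. Now \eqref{e:sup} and \eqref{e:small2} give $\Prob(\mathcal E_0^c)\le\psi(R)$.

\begin{step}Locate the possible multiple zeros using $f_0$ alone.\end{step}
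Consider the closed set
\[
E=\{t\in[m,m+1]:|f_0(t)|\le5Aw(t),\ |f_0'(t)|\le15Aw'(t)\}.
\]
Suppose that $\mathcal E_0$ holds and $E\ne\varnothing$. Comparing the values of $f_0$ at $m+1$ and at a point of $E$, we find that $\max_{[m,m+1]}|f_0'|\ge e^{-K}/2$. It follows that the five functions
\[
f_0,\qquad f_0\pm5Aw,\qquad f_0'\pm15Aw'
\]
satisfy the hypotheses of Lemma \ref{L:remez}. Indeed, the lower bounds come from \eqref{e:tiny}. By Lemma \ref{L:basis}(3) and Cauchy's estimate, each function is at most $(1+15e^{36})e^K\le e^{2K}$ in modulus for $|z-m|\le5$.

Every boundary point of $E$ other than $m$ and $m+1$ is a zero of one of the last four functions. Hence $E$ has at most $16K+2$ components. If $J$ is a component with right endpoint $t_*>0$, then Lemma \ref{L:remez} for $f_0$, together with $1/(4K)\ge25/r$, gives
\begin{equation}\label{e:J}
|J|\le9\,(5Aw(t_*))^{1/(4K)}\le30\,\eta(t_*)^{25}\le\eta(t_*)^{24}.
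\end{equation}

\begin{step}Use the remaining coefficients.\end{step}
Let $\mathcal T$ be the set of positive numbers that are right endpoints of components of $E$ or endpoints of $I$. It is determined by $(\xi_j)_{j<d}$, and on $\mathcal E_0$ it has at most $16K+4$ elements. Condition on $(\xi_j)_{j<d}$ and apply \eqref{e:small} at each point of $\mathcal T$, noting that $12/u\le12/(r-1)\le13/r$. We find that outside an event of probability $\psi(R)+CKe^{-cr}$, both $\mathcal E_0$ and $\mathcal E_1$ hold and $|f|>w\eta^{13}$ on $\mathcal T$. Then, by \eqref{e:pert},
\begin{equation}\label{e:T}
|F_\theta(t)|\ge w(t)\eta(t)^{14}>0\qquad(t\in\mathcal T,\ 0\le\theta\le1).
\end{equation}

Suppose that some $F_\theta$ has a multiple zero $t>0$ in $[m,m+1]$. By \eqref{e:pert}, $t$ lies in a component $J$ of $E$, whose right endpoint $t_*$ belongs to $\mathcal T$. On $J$,
\[
|F_\theta'|\le30Aw'\le w\eta^{-2}\le w(t_*)\eta(t_*)^{-2},
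\]
since $w\eta^{-2}=w^{1-2/r}$ increases. Integrating from $t$ to $t_*$ and using \eqref{e:J}, we obtain $|F_\theta(t_*)|\le w(t_*)\eta(t_*)^{22}$. This contradicts \eqref{e:T}.

So no $F_\theta$ has a positive multiple zero in $\overline I$, and by \eqref{e:T} none vanishes at a positive endpoint of $I$. If $0\notin\overline I$, it follows that $Z_{F_0}(I)=Z_{F_1}(I)$. If $0\in\overline I$, then $m=0$ and $F_\theta-f_0$ vanishes at $0$ to order at least $d$, whereas $f_0\not\equiv0$ vanishes there to some order $j_0<d$. Every $F_\theta$ then has order exactly $j_0$ at $0$, and the same conclusion follows by considering $F_\theta(t)/t^{j_0}$.
\end{proof}

\section{Cumulants and their universality}\label{S3}
From now on $f=\sum_j\omega_jb_j$. Split the indices into the blocks $B_i=\{j:i\le t_j<i+1\}$, where $0\le i\le L$ is an integer.

\subsection{Coupling with a Gaussian polynomial}
We use two classical facts. For each $M$, one can construct $\omega_1,\dots,\omega_M$ together with i.i.d.\ standard normal variables $\zeta_1,\dots,\zeta_M$ so that $D_M=\max_{k\le M}|\sum_{j=1}^k(\omega_j-\zeta_j)|$ satisfies $\E[D_M]=o(\sqrt M)$. This follows from Donsker's theorem and Skorokhod's representation, since $D_M/\sqrt M$ is bounded in $L^2$ by Doob's inequality. If $\E[|\omega|^p]<\infty$ with $p>2$, Sakhanenko's theorem \cite{S} (see also \cite{GZ}) provides such a construction with $\E[D_M^p]\le C_pM\,\E[|\omega|^p]$.

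Put $p=1$ when no higher moment is assumed. In both cases there is a nonincreasing function $\epsilon$ on $[1,\infty)$, tending to $0$, such that
\begin{equation}\label{e:couple}
\|D_M\|_p\le\epsilon(v)\sqrt v\qquad(M\le v).
\end{equation}
For $p>2$ we take $\epsilon(v)=Cv^{1/p-1/2}$.

Apply this construction independently to the even indices and to the odd indices of each block. We obtain an i.i.d.\ standard normal sequence $(\zeta_j)$ coupled with $(\omega_j)$. Let $G=\sum_j\zeta_jb_j$.

\begin{lemma}\label{L:couple}
There is a nonincreasing function $\phi:[0,\infty)\to[0,1]$, independent of $n$ and tending to $0$, such that every cell $I$ satisfies
\[
\Prob(Z_f(I)\ne Z_G(I))\le\phi\big(\sigma(\tau(I))\big).
\]
If $p>2$ and $0<\gamma<\frac{p-2}{2p+2}$, one can take $\phi(v)\le C(1+v)^{-\gamma}$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(I)$ and $v=\sigma(\tau)$. We may assume that $v$ is large. Put $\sigma_i=1+\sigma(i)$, so that $|B_i|\le2\sigma_i$. Let $D^{(i)}$ be the sum of the two maximal discrepancies in $B_i$. It bounds all initial partial sums over $B_i$ of $\omega_j-\zeta_j$, and also of $(-1)^j(\omega_j-\zeta_j)$.

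Let $t\in\overline I$, $j\in B_i$, and $u=\big||t|-t_j\big|$. Lemma \ref{L:basis} gives
\[
b_j(|t|)\le C\sigma_i^{-1/2}e^{-u^2/2},\qquad\left|\frac{b_j'(|t|)}{b_j(|t|)}\right|\le2u+u^2 .
\]
As functions of $j$, the sequence $b_j(|t|)$ is unimodal and $b_j'(|t|)/b_j(|t|)$ is monotone. Also, $u$ differs from $|i-\tau|$ by at most $2$. Summation by parts in each block therefore yields
\[
\Delta:=\sup_{\overline I}\big(|f-G|+|f'-G'|\big)\le C\sum_iD^{(i)}\sigma_i^{-1/2}e^{-|i-\tau|}.
\]
Since $2\sigma_i\ge v$ for $|i-\tau|\le v/2$, it follows from \eqref{e:couple} that
\[
\|\Delta\|_p\le\epsilon_1(v):=C\big(\epsilon(v)+e^{-v/2}\big).
\]

Fix $\varepsilon\in(0,1)$ and let $0<\delta<1$. For real $t$, the vector $(G(t),G'(t))$ is standard normal in $\R^2$, by \eqref{e:w} and the values of the binomial mean and variance. All moments of $\sup_{\overline I}(|G'|+|G''|)$ are bounded, by Lemma \ref{L:basis}(3), Gaussianity, and Cauchy's formula. So this supremum exceeds $\delta^{-\varepsilon}$ with probability at most $C\delta$. When it does not, $\min_{\overline I}(|G|+|G'|)\le\delta$ implies that $|G|+|G'|\le2\delta$ at one of $O(\delta^{-1-\varepsilon})$ fixed points. Hence, outside an event of probability $C\delta^{1-\varepsilon}$, we have $|G|+|G'|>\delta$ on $\overline I$ and $|G|>\delta$ at its endpoints.

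If in addition $\Delta\le\delta$, then no function $G+\theta(f-G)$, $0\le\theta\le1$, has a multiple zero in $\overline I$ or a zero at an endpoint. Therefore
\[
\Prob(Z_f(I)\ne Z_G(I))\le C\delta^{1-\varepsilon}+(\epsilon_1(v)/\delta)^p .
\]
The choice $\delta=\epsilon_1(v)^{p/(p+1)}$ gives the bound $C\epsilon_1(v)^{(1-\varepsilon)p/(p+1)}$. Both assertions follow, since $(\frac12-\frac1p)\frac p{p+1}=\frac{p-2}{2p+2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:cum}}
Let $\ell\ge1$. Partition $(\sqrt n\arctan a,\sqrt n\arctan b)$ into $\lceil\pi\ell\rceil$ cells $I_m$ of equal length, and put
\[
\tau_m=\tau(I_m),\qquad X_m=Z_f(I_m),\qquad X_m^G=Z_G(I_m).
\]
Then $N:=N_n(a,b)=\sum_mX_m$, and $N^G=\sum_mX_m^G$ is its Gaussian counterpart. Any interval of length $1$ contains $\tau_m$ for at most $6$ values of $m$.

Let $\tilde X_m$ be computed from another i.i.d.\ sequence with the law of $\omega$, which agrees with $(\omega_j)$ on the window $\{j:|t_j-\tau_m|\le R\}$. Lemma \ref{L:mom}, Proposition \ref{P:stab}, and H\"older's inequality give, for each fixed $q$,
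\begin{equation}\label{e:resample}
\|X_m-\tilde X_m\|_q\le\psi(R).
\end{equation}
Let $X_{m,R}$ be the conditional expectation of $X_m$ given the $\omega_j$ in this window. Resampling all the other coefficients and using Jensen's inequality, we get
\begin{equation}\label{e:local}
\|X_m-X_{m,R}\|_q\le\psi(R).
\end{equation}

We pass from locality to cumulants by the usual clustering argument (compare \cite{NS,DV}). The joint cumulant $s(U_1,\dots,U_k)$ is multilinear and is a fixed polynomial in the mixed moments. Its modulus is at most $C\prod_i\|U_i\|_k$, and it vanishes when the variables split into two nonempty independent families.

For $\mathbf m=(m_1,\dots,m_k)$, write $s(\mathbf m)=s(X_{m_1},\dots,X_{m_k})$, and define $s^G(\mathbf m)$ likewise. Let $D(\mathbf m)$ be the diameter of $\{\tau_{m_1},\dots,\tau_{m_k}\}$. If $D(\mathbf m)>0$, these points have a gap of length at least $D(\mathbf m)/k$. For $R=D(\mathbf m)/(3k)$, the variables $X_{m_i,R}$ thus split into two independent families. By \eqref{e:local}, which also applies to Gaussian coefficients,
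\[
|s(\mathbf m)|+|s^G(\mathbf m)|\le\psi(D(\mathbf m)).
\]
For $D(\mathbf m)=0$ this follows from Lemma \ref{L:mom}.

Now fix $\varepsilon\in(0,1)$ and put $\phi_m=\phi(\sigma(\tau_m))$. Apply H\"older's inequality to each mixed moment, on the event that $X_{m_i}\ne X_{m_i}^G$ for some $i$. By Lemmas \ref{L:mom} and \ref{L:couple},
\[
|s(\mathbf m)-s^G(\mathbf m)|\le C\sum_{i=1}^k\phi_{m_i}^{1-\varepsilon}.
\]
Take the geometric mean of the last two bounds, with weights $\varepsilon$ and $1-\varepsilon$, and sum over $\mathbf m$. Once one entry is fixed, there are $O((1+v)^{k-1})$ tuples with $D(\mathbf m)\le v$. Hence
\begin{equation}\label{e:compare}
|s_k[N]-s_k[N^G]|\le\sum_{\mathbf m}\psi(D(\mathbf m))\sum_{i=1}^k\phi_{m_i}^{(1-\varepsilon)^2}\le C\sum_m\phi_m^{(1-\varepsilon)^2}.
\end{equation}
By Lemma \ref{L:basis}(1), at most $C(1+v)$ cells have $\sigma(\tau_m)\le v$. Ordering the cells by the value of $\sigma(\tau_m)$, we bound the right side of \eqref{e:compare} by
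\[
C\sum_{i=1}^{\lceil\pi\ell\rceil}\phi\big(\max(ci-1,0)\big)^{(1-\varepsilon)^2}.
\]
This is $o(\ell)$, uniformly in $n,a,b$. If $p>2$, it is $O(\ell^{1-\gamma})$: use Lemma \ref{L:couple} with an exponent slightly larger than $\gamma$, and take $\varepsilon$ small. Theorem \ref{T:gauss} completes the proof. \qed

\section{Asymptotic normality}\label{S4}
We use Stein's method, combining resampling in the manner of Chatterjee \cite{Ch} with the monotonicity argument of Shao and Zhang \cite{SZ}. The first lemma is a variant of their bounds, and we include its short proof.

Let $Y_i=(\omega_j)_{j\in B_i}$, and let $(Y_i')$ be an independent copy of $(Y_i)$. In this section a superscript $(i)$ means that $Y_i$ has been replaced by $Y_i'$. Put
\[
V=\Var[N],\qquad S=\frac{N-\E[N]}{\sqrt V},\qquad\Delta_i=N-N^{(i)},\qquad\Gamma_i=\E[\Delta_i\mid Y_0,\dots,Y_i,Y_i'].
\]
By Theorem \ref{T:cum}, we may fix $\ell_0$ so that $1\le\beta_2\ell/2\le V\le2\beta_2\ell$ for $\ell\ge\ell_0$. We assume $\ell\ge\ell_0$ from now on.

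\begin{lemma}\label{L:stein}
One has
\[
\sup_z|\Prob(S\le z)-\Phi(z)|\le\frac1{2V}\Var\Big[\sum_i\Gamma_i\Delta_i\Big]^{1/2}+\frac2V\Var\Big[\sum_i|\Gamma_i|\Delta_i\Big]^{1/2}.
\]
\end{lemma}

\begin{proof}
Averaging $\Gamma_i$ over $Y_i'$ gives the $i$th martingale difference of $N$. Exchanging $Y_i$ and $Y_i'$ exchanges $S$ and $S^{(i)}$ and changes the signs of $\Delta_i$ and $\Gamma_i$. Hence $\E[|\Gamma_i|\Delta_i]=0$, and for every Lipschitz function $\varphi$,
\begin{equation}\label{e:cov}
\E[S\varphi(S)]=\frac1{\sqrt V}\sum_i\E[\Gamma_i\varphi(S)]=\frac1{2\sqrt V}\sum_i\E\big[\Gamma_i(\varphi(S)-\varphi(S^{(i)}))\big].
\end{equation}
In particular, $\sum_i\E[\Gamma_i\Delta_i]=2V$.

Let $\varphi$ be the bounded solution of $\varphi'(v)=v\varphi(v)+\mathbf 1_{\{v\le z\}}-\Phi(z)$. Then $|\varphi'|\le1$, and $v\varphi(v)$ is nondecreasing with modulus at most $1$ \cite[Lemma 2.3]{CGS}. By \eqref{e:cov},
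\begin{align*}
\Prob(S\le z)-\Phi(z)&=\E\Big[\varphi'(S)\Big(1-\frac1{2V}\sum_i\Gamma_i\Delta_i\Big)\Big]\\
&\quad+\frac1{2\sqrt V}\sum_i\E\Big[\Gamma_i\int_{S^{(i)}}^S(\varphi'(S)-\varphi'(v))\,dv\Big].
\end{align*}
The first term is bounded by the first term in the lemma. Up to a constant, $\varphi'$ is the difference of two nondecreasing functions $h$ with $|h|\le1$, namely $v\varphi(v)$ and $\mathbf 1_{\{v>z\}}$. For each of them,
\[
0\le\int_{S^{(i)}}^S(h(S)-h(v))\,dv\le\frac{\Delta_i}{\sqrt V}\big(h(S)-h(S^{(i)})\big).
\]
Its contribution to the second term is therefore at most, in modulus,
\[
\frac1{2V}\sum_i\E\big[|\Gamma_i|\Delta_i(h(S)-h(S^{(i)}))\big]=\frac1V\E\Big[h(S)\sum_i|\Gamma_i|\Delta_i\Big]\le\frac1V\Var\Big[\sum_i|\Gamma_i|\Delta_i\Big]^{1/2},
\]
where we exchanged $Y_i$ and $Y_i'$ once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BE}]
Let $e_i=\min_m|i-\tau_m|$. By \eqref{e:resample} and Lemma \ref{L:mom}, $\|X_m-X_m^{(i)}\|_4\le\psi(|i-\tau_m|)$. Summing over $m$ gives
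\[
\|\Gamma_i\|_4\le\|\Delta_i\|_4\le\psi(e_i).
\]
For $R\ge2$, define
\[
\Delta_{i,R}=\sum_{m:\,|i-\tau_m|\le R/2}\big(X_{m,R/2-1}-X_{m,R/2-1}^{(i)}\big),\qquad\Gamma_{i,R}=\E[\Delta_{i,R}\mid Y_0,\dots,Y_i,Y_i'].
\]
Both variables depend only on $Y_i'$ and on the $Y_l$ with $|l-i|\le R$. The omitted cells contribute at most $\psi(R)$ to $\Delta_i$ in $L^4$, and \eqref{e:local} applies to the $O(R)$ others. Thus
\[
\|\Gamma_i-\Gamma_{i,R}\|_4\le\|\Delta_i-\Delta_{i,R}\|_4\le\psi(R).
\]

Let $U_i$ denote either $\Gamma_i\Delta_i$ or $|\Gamma_i|\Delta_i$, and define $U_{i,R}$ accordingly. Then $\|U_i\|_2\le\psi(e_i)$ and $\|U_i-U_{i,R}\|_2\le\psi(R)$. If $R=|i-l|/3\ge2$, then $U_{i,R}$ and $U_{l,R}$ are independent. So for all $i$ and $l$, the quantity $|\Cov[U_i,U_l]|$ is bounded both by $\psi(e_i)$ and by $\psi(|i-l|)$. Taking the geometric mean, we obtain
\[
\Var\Big[\sum_iU_i\Big]\le\sum_{i,l}\psi(e_i)\psi(|i-l|)\le C\sum_m\sum_i\psi(|i-\tau_m|)\le C\ell .
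\]
Since $V\ge\beta_2\ell/2$, Lemma \ref{L:stein} gives the upper bound.

For the lower bound, recall that $N$ is an integer. The distribution function of $S$ is therefore constant on an open subinterval of $[-1,1]$ of length $V^{-1/2}$. Across this interval, $\Phi$ increases by at least $c\ell^{-1/2}$.
\end{proof}

\section{Asymptotics of moments and strong law of large numbers}\label{S5}

\begin{proof}[Proof of Corollary \ref{C:mom}]
The moment $\mu_q[N]$ is the sum of $\prod_Bs_{|B|}[N]$ over all partitions of $\{1,\dots,q\}$ into parts $B$ of size at least $2$. By Theorem \ref{T:cum}, a partition with $j$ parts contributes $(\prod_B\beta_{|B|}+o(1))\ell^j$. For $q=2k$ or $q=2k+1$, the largest possible $j$ is $k$. It is attained by the $(2k)!/(2^kk!)$ pairings in the first case. In the second, it is attained by the $(2k+1)!/(3\cdot2^k(k-1)!)$ partitions into one triple and $k-1$ pairs. This proves the two limits.

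Now write $N_n=N_n(a_n,b_n)$ and $\ell_n=\ell_n(a_n,b_n)$, and assume that $\sum_n\ell_n^{-k}<\infty$. Then $\ell_n\to\infty$, so $\E[N_n]/\ell_n\to1$ and $\sum_n\mu_{2k}[N_n]/\ell_n^{2k}<\infty$. Markov's inequality and the Borel--Cantelli lemma give $(N_n-\E[N_n])/\ell_n\to0$ almost surely.
\end{proof}

\section{The Weyl series and Weyl polynomials}\label{S6}

\begin{proof}[Proof of Theorem \ref{T:weyl}]
(1) We run Sections \ref{S2}--\ref{S4} with $n=L=\infty$ and
\[
b_j(t)=e^{-t^2/2}\frac{t^j}{\sqrt{j!}},\qquad x(t)=\sigma(t)=t,\qquad\nu(t)=t^2,\qquad t_j=\sqrt j .
\]
Then $f(t)=e^{-t^2/2}W(t)$ is almost surely entire. The relations $\nu'=2\sigma$, $x'/x=1/\sigma$, and \eqref{e:H} still hold, and $x$ and $1/x$ are convex on $(0,\infty)$.

Lemma \ref{L:basis} also holds. Part (1) is clear. Part (2) follows from $(\log w_j)'=j/t-t$. Part (3) follows from $|w_j(z)|^2\le e^{|z|^2-\operatorname{Re}z^2}=\sum_l|b_l(z)|^2$. In part (4), the binomial distribution becomes a Poisson distribution, and the ratio of consecutive terms is $d/(d+k+1)\ge1-(k+1)/d$.

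Only the first symmetry in \eqref{e:sym} is needed to reach \eqref{e:red}. The conditions $K\le n$ and $R\le L/8$ become void, so the bound $Z_f(I)\le n$ is no longer needed in Lemma \ref{L:mom}. The sums over blocks are infinite, but they converge by the bounds already displayed. No other property of the basis was used. In place of Theorem \ref{T:gauss}, we use its analogue from \cite[\S1.3]{N}: for Gaussian $\omega$, the real zeros of $W$ form a stationary point process, and $s_k[N_W(0,R)]=\beta_kR/\pi+O(1)$.

(2) Apply Proposition \ref{P:stab} to each cell, with $\xi_j=\omega_j$, $\tilde\xi_j=\omega_j\mathbf 1_{\{j\le n\}}$, and $R=\log^4n$. This gives
\[
\Prob\big(N_{W_n}(a,b)\ne N_W(a,b)\big)\le\sqrt n\,\psi(\log^4n),
\]
which is $O(n^{-A})$ for every $A$. Since $N_{W_n}(a,b)\le n$ and $\|N_W(a,b)\|_q\le C\sqrt n$, the cumulants of any fixed order of the two counts also differ by $O(n^{-A})$ for every $A$. As $\ell\le\sqrt n$, part (2) follows from part (1).

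(3) Let $N^{\mathrm{out}}$ count the real zeros of $W_n$ with $|x|\ge\sqrt n-\log^4n$. By part (2), the triangle inequality in $L^2$, and Slutsky's lemma, it suffices to show that $\|N^{\mathrm{out}}\|_2=O(\log^{10}n)$. Let $n$ be large, $\delta=2n^{-1/2}\log^4n$, and $K=\log^9n$. The map $y=\sqrt n/x$ sends the zeros in question to zeros in $[-1-\delta,1+\delta]$ of
\[
Q(y)=\sum_{k=0}^n\omega_{n-k}a_ky^k,\qquad a_k=\prod_{i<k}\Big(1-\frac in\Big)^{1/2}\le e^{-k(k-1)/(4n)}.
\]
For complex $|y|\le1+2\delta$ we have $a_k|y|^k\le e^{C\log^8n}$. By Markov's inequality, $|Q|\le e^K$ on this disc with probability at least $1-e^{-K/2}$.

Cover $[-1-\delta,1+\delta]$ by $O(\log n)$ discs with real centers $y_0$, where $1/4\le|y_0|\le1+\delta$, and radii $(1+2\delta-|y_0|)/2$. For each center, the sequence $a_k|y_0|^k$, $0\le k\le n/2$, starts at $1$, ends below $e^{-cn}$, and has consecutive ratios at least $1/6$. It therefore meets each interval $[12^{-i}/6,12^{-i}]$ with $1\le i\le K/3$. Lemma \ref{L:lac}, applied to singletons, gives $\Prob(|Q(y_0)|\le e^{-K})\le Ce^{-cK}$.

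By Jensen's formula, outside an event of probability $Ce^{-cK}\log n$, each disc contains $O(K)$ zeros of $Q$, so that $N^{\mathrm{out}}=O(K\log n)$. On the exceptional event we use $N^{\mathrm{out}}\le n$.
\end{proof}

\end{document}
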